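\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\inftyone}{(\infty,1)}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\Spc}{\mathcal S}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Fin}{\mathbf{FinSet}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
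\newcommand{\tv}[1]{[\![#1]\!]}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Jibladze's Theorem and logical functors for \texorpdfstring{$\inftyone$}{(infinity,1)}-toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Jibladze's Theorem for elementary and for Grothendieck $\inftyone$-toposes: over any lex base, the fibered $\inftyone$-toposes with internal sums are exactly the Artin gluings of lex functors into $\inftyone$-toposes. This solves a problem posed by Weinberger. Reindexing is only assumed to preserve finite limits, dependent products, and the subobject classifier. Its compatibility with universes is a consequence.

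We then show that between Grothendieck toposes the adjoints need not be assumed. Every logical functor between Grothendieck $1$-toposes is the inverse image of an atomic geometric morphism, and every universe-preserving logical functor between Grothendieck $\inftyone$-toposes is the pullback functor to a slice. The proof extends Kunen's inconsistency theorem to toposes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
There are two kinds of morphisms between toposes. Logical functors preserve the elementary structure, whereas geometric morphisms are given by an adjunction. The theorems of Moens~\cite{Moens} and Jibladze~\cite{Jibladze} connect the two. Moens identifies lex functors out of a base category with the fibrations over it that have stable and disjoint internal sums. Jibladze shows that stability and disjointness are automatic when the fibers are toposes and reindexing is logical. Thus a topos \emph{over} a base can be described as a cocomplete topos \emph{relative to} that base, see~\cite{Streicher}.

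Weinberger~\cite{Weinberger} established Moens' Theorem for $\inftyone$-categories. In~\cite[Section~1.4.2]{Weinberger} he raised the problem of proving Jibladze's Theorem for higher toposes, Grothendieck or elementary, and noted that this may call for a higher notion of logical morphism. We solve the problem in both cases. We also determine the universe-preserving logical functors between Grothendieck $\inftyone$-toposes.

\subsection{Fibered toposes}
By an \emph{$\inftyone$-topos} we mean a locally cartesian closed $\inftyone$-category with a subobject classifier in which every map is a pullback of a univalent map. This covers the Grothendieck $\inftyone$-toposes of~\cite{HTT} and the elementary ones of Shulman and Rasekh~\cite{Shulman,Rasekh}. A functor is \emph{logical} if it preserves finite limits, dependent products, and the subobject classifier. A \emph{fibered $\inftyone$-topos} is a cartesian fibration whose fibers are $\inftyone$-toposes and whose reindexing functors are logical. The basic example is the Artin gluing $\gl(F)$ of a functor $F:B\to\E$ into an $\inftyone$-topos, whose fiber over $a$ is $\E/Fa$.

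\begin{theoremA}
Let $B$ be a lex $\inftyone$-category. If a fibered $\inftyone$-topos over $B$ has internal sums, then they are stable and disjoint. Artin gluing identifies lex functors from $B$ to $\inftyone$-toposes with fibered $\inftyone$-toposes over $B$ that have internal sums.
\end{theoremA}

So the classical notion of logical functor suffices. This cannot be seen one reindexing functor at a time: a logical functor with a left adjoint need not be compatible with universes (Example~\ref{ex:bcc}). Nor does the classical argument carry over. It depends on diagonals in the base being monomorphisms, and the statement is false for fibered $1$-toposes over a higher base (Example~\ref{ex:univalence}). We show instead that the sum of the terminal object along a diagonal is locally constant, and then use univalence in a single fiber to make it descend. The same argument gives Jibladze's Theorem in every finite dimension (Theorem~\ref{thm:truncated}), including the original one.

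\subsection{Logical functors}
Internal sums require reindexing to have left adjoints. A logical functor between elementary toposes may have no adjoints, as the inclusion of finite sets into sets shows. Our second theorem concerns Grothendieck toposes. Say that a logical functor $F$ \emph{preserves universes} if every map in its codomain is a pullback of $Fp$ for some univalent map $p$.

\begin{theoremB}
\leavevmode
\begin{enumerate}
\item Every logical functor between Grothendieck $1$-toposes preserves all small limits and colimits. Hence it is the inverse image of an atomic geometric morphism.
\item Every logical functor $F:\X\to\Y$ between Grothendieck $\inftyone$-toposes preserves small limits and small coproducts. If $F$ preserves pushouts, or if $\Y$ is hypercomplete, then $F$ has both adjoints.
\item Such a functor $F$ preserves universes if and only if it is equivalent to $A^*:\X\to\X/A$ for an object $A$ of $\X$.
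\end{enumerate}
\end{theoremB}

No accessibility or other infinitary condition is imposed on the functors. Some set theory is unavoidable here. A nontrivial elementary embedding $j:V\to V$ would be a logical endofunctor of $\Set$ that fails to preserve coproducts, so part~(1) contains Kunen's theorem~\cite{Kunen} that no such embedding exists.

\subsection{Further context and perspective}
Together, the two theorems give the fibered description of geometric morphisms between higher toposes, which is also asked for in~\cite[Section~1.4.1]{Weinberger}. We work with ordinary $\inftyone$-categories. The proof of Theorem~A uses only adjunctions, finite limits, and univalence, so we expect it to carry over to the simplicial type theory of~\cite{Weinberger}, but we have not done this. The proof of Theorem~B uses the axiom of choice.

\subsection{Structure, contributions, and related work}
Section~\ref{sec:logical} treats logical functors with a left adjoint. Theorem~A is proved in Section~\ref{sec:fibered} and Theorem~B in Section~\ref{sec:groth}. Section~\ref{sec:geometric} draws the consequences for geometric morphisms.

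Lemma~\ref{lem:factor} is the higher form of a classical factorization, cf.~\cite[A1.5, A2.3]{Elephant}. Lemma~\ref{lem:gluing} and Corollary~\ref{cor:geometric} follow the presentations of Moens' work in~\cite{Streicher,Weinberger}. Martini and Wolf~\cite{MW} identify Grothendieck $\inftyone$-toposes over a base with internal toposes, for which descent is an axiom. Here descent along the base is a conclusion. Uemura~\cite{Uemura} characterizes \'etale morphisms among geometric morphisms by means of dependent products and univalent families. This is essentially the case of Theorem~B(3) in which $F$ is already known to be an inverse image functor.

The link between exact endofunctors of $\Set$ and large cardinals goes back to Trnkov\'a and Blass~\cite{Blass}, and it is folklore that Kunen's theorem rules out nontrivial logical endofunctors of $\Set$. Our proof of Theorem~B(1) takes the partition into stationary sets from Woodin's proof of Kunen's theorem~\cite[\S23]{Kanamori}. Working at a large cofinality is an idea from its extension to forcing models by Hamkins, Kirmayer, and Perlmutter~\cite{HKP}. What we add is an argument that needs neither excluded middle nor choice inside the toposes, and makes no use of well-foundedness there.

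\section{Higher toposes and logical functors}\label{sec:logical}

From now on, \emph{category} means $\inftyone$-category, and \emph{lex} refers to finite limits. Locally cartesian closed categories are assumed lex. We work in ZFC, with smallness relative to a fixed Grothendieck universe. The category of small spaces is $\Spc$.

\subsection{Univalent maps}
Let $\E$ be locally cartesian closed. For $X,Y\in\E/Z$ there is an object $\Eq_Z(X,Y)$ of $\E/Z$ whose sections over $T\to Z$ are the equivalences $T\times_ZX\simeq T\times_ZY$ over $T$. It is built from finite limits and dependent products, as the object of maps equipped with a left and a right inverse.

\begin{definition}[Univalent map, \cite{GK}]
A map $p:\widetilde U\to U$ is \emph{univalent} if, for every $T$, pullback of $p$ defines a monomorphism of spaces $\Map(T,U)\to(\E/T)^\simeq$. Equivalently, the canonical map $U\to\Eq_{U\times U}(\widetilde U\times U,U\times\widetilde U)$ is an equivalence.
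\end{definition}

By the second description, logical functors preserve univalent maps. If $\E$ has a subobject classifier $\Omega$, then so do its slices, and pullback functors between slices are logical. A map in $\E/A$ whose underlying map is a pullback of $p$ is a pullback of $A^*p$. Hence slices of $\inftyone$-toposes are $\inftyone$-toposes, and pullback functors between them preserve universes. Grothendieck $\inftyone$-toposes satisfy our definition by~\cite[Section~6.1.6]{HTT}.

\subsection{Logical functors with a left adjoint}
In this subsection $\E$ and $\E'$ are locally cartesian closed categories with subobject classifiers. Let $F:\E\to\E'$ be logical with a left adjoint $L$. Put $A:=L1$ and let $1\to FA$ be the unit. There is an induced adjunction
\[
\sigma:\E'\rightleftarrows\E/A:\rho,\qquad \sigma X:=(LX\to L1),\qquad \rho Y:=1\times_{FA}FY,
\]
and $F\simeq\rho\circ A^*$. Its unit $\eta_X:X\to\rho\sigma X$ is the gap map of the naturality square
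\begin{equation}\label{eq:unit}
\begin{tikzcd}
X\ar[r]\ar[d] & FLX\ar[d]\\
1\ar[r] & FL1.
\end{tikzcd}
\end{equation}
By the \emph{image} of a functor we mean its essential image.

\begin{lemma}[Factorization through a slice]\label{lem:factor}
\leavevmode
\begin{enumerate}
\item The Frobenius map $L(X\times FY)\to LX\times Y$ is an equivalence for all $X\in\E'$ and $Y\in\E$.
\item The functor $\rho$ is logical and fully faithful. Its image is closed under finite limits and contains all subterminal objects.
\item If $D$ and $D\times X$ lie in the image of $\rho$, then $D\times\eta_X$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Frobenius map is the mate of the equivalence $F(Z^Y)\to FZ^{FY}$.

(2) The functor $\rho$ is a slice of $F$ followed by a pullback functor, so it is logical. Thus (1) also applies to $\sigma\dashv\rho$. As $\sigma1$ is terminal, the case $X=1$ says that the counit $\sigma\rho Y\to Y$ is invertible. So $\rho$ is fully faithful, and since it is lex its image is closed under finite limits. A subterminal object of $\E'$ is a pullback of a cospan $\rho1\to\rho\Omega\leftarrow\rho1$, so it lies in the image.

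(3) By naturality, $\eta_D\times\eta_X$ is the composite
\[
D\times X\longrightarrow\rho\sigma(D\times X)\longrightarrow\rho\sigma D\times\rho\sigma X.
\]
The first map is invertible because $D\times X$ is in the image. Since $D$ is in the image, the second is invertible by (1) for $\sigma\dashv\rho$, and $\eta_D$ is invertible as well.
\end{proof}

The next lemma is the only place in the proof of Theorem~A where univalence is used.

\begin{lemma}[Descent of locally constant objects]\label{lem:loc-const}
Let $D\in\E'$, and let $W\in\E$ be such that $W\to1$ is a pullback of a univalent map. Suppose that $D\times D\simeq D\times FW$ over $D$, with respect to the first projections. Then $D$ lies in the image of $\rho$.
\end{lemma}

\begin{proof}
Let $p:\widetilde U\to U$ be univalent and let $w:1\to U$ classify $W$. Consider
\[
Q:=\Eq_{FU}(F\widetilde U,FU\times D),
\]
with its projection $t:Q\to FU$. For $T\in\E'$, the space $\Map(T,Q)$ is the fiber of $\Map(T,FU)\to(\E'/T)^\simeq$ over $T\times D$. As $Fp$ is univalent, this space is empty or contractible. So $Q$ is subterminal.

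The hypothesis provides a lift of $D\to1\xrightarrow{Fw}FU$ to $Q$. Since $Q$ is subterminal, it follows that $D\simeq Q\times D$. By the definition of $Q$, the object $Q\times D$ is the pullback of $Fp$ along $t$. The three objects $Q$, $FU$, and $F\widetilde U$ lie in the image of $\rho$, and hence so does $D$, by Lemma~\ref{lem:factor}(2).
\end{proof}

\section{Fibered toposes}\label{sec:fibered}

\subsection{Internal sums and Artin gluing}
We write $P$ for a cartesian fibration $\pi:\widetilde P\to B$, with fibers $P\,a$ and reindexing functors $u^*:P\,b\to P\,a$ for $u:a\to b$. It is \emph{bicartesian} if each $u^*$ has a left adjoint $u_!$. Over a lex base, it has \emph{internal sums} if moreover the \emph{Beck--Chevalley condition (BCC)} holds: for each pullback
\[
\begin{tikzcd}
a'\ar[r,"u'"]\ar[d,"v'"'] & b'\ar[d,"v"]\\
a\ar[r,"u"'] & b
\end{tikzcd}
\]
the mate $u'_!v'^*\to v^*u_!$ is invertible.

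Let $P$ be bicartesian with lex fibers, and let $z\in B$ be terminal. As in Section~\ref{sec:logical}, each $u:a\to b$ gives an adjunction
\[
\sigma_u:P\,a\rightleftarrows P\,b/u_!1:\rho_u.
\]
We use the notation of~\cite[Section~5.2]{Weinberger}. The functor $\zeta:B\to\widetilde P$ picks the terminal object of each fiber and is right adjoint to $\pi$. The functor $\omega:\widetilde P\to P\,z$ is cocartesian transport along the maps $!_a:a\to z$. Finally $\omega':=\omega\zeta:B\to P\,z$, so that $\omega'(a)=(!_a)_!1$.

For a functor $F:B\to\E$ into a lex category, the \emph{Artin gluing} $\gl(F):\E\downarrow F\to B$ is bicartesian. Its functors $u^*$ and $u_!$ are pullback along and composition with $Fu$.

\begin{lemma}[Recognition of gluings, cf.~{\cite[Sections~4.2 and~5.3]{Weinberger}}]\label{lem:gluing}
If $\sigma_{!_a}$ is an equivalence for every $a$, then $P\simeq\gl(\omega')$. If $B$ is lex, a gluing $\gl(F)$ has internal sums if and only if $F$ preserves pullbacks.
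\end{lemma}

\begin{proof}
Applying $\omega$ to the unit $\id\to\zeta\pi$ gives a functor $\widetilde P\to P\,z\downarrow\omega'$ over $B$. It preserves cocartesian arrows, because $\omega$ inverts them. On the fiber over $a$ it is $\sigma_{!_a}$. Hence it is an equivalence.

For $\gl(F)$, the mate above has the component $X\times_{Fa}Fa'\to X\times_{Fb}Fb'$ at $X\to Fa$. It is invertible for all $X$ if $F$ preserves the pullback. The case $X=Fa$ gives the converse.
\end{proof}

\subsection{Extensivity of internal sums}
In this subsection $B$ is lex and $P$ has internal sums. We assume that the fibers are locally cartesian closed with subobject classifiers, and that reindexing is logical.

\begin{definition}[Loop object]
For $u:a\to b$ with diagonal $\delta:a\to a\times_ba$, the \emph{loop object} of $u$ is $\Lambda_u:=\delta^*\delta_!1\in P\,a$.
\end{definition}

\begin{proposition}[Extensivity from univalence]\label{prop:extensive}
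If $\Lambda_u\to1$ is a pullback of a univalent map in $P\,a$, then $\sigma_u:P\,a\to P\,b/u_!1$ is an equivalence.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:factor}, $\rho_u$ is fully faithful. It remains to show that the unit $\eta$ of $\sigma_u\dashv\rho_u$ is invertible. Let $\pi_1,\pi_2:a\times_ba\to a$ be the projections, let $\eta'$ be the unit of $\sigma_{\pi_1}\dashv\rho_{\pi_1}$, and put $D:=\delta_!1$.

Let $Y\in P(a\times_ba)$. Since $\pi_1\delta=\id$, the objects $Y$ and $\pi_1^*\delta^*Y$ have equivalent images under $\delta^*$. Applying Lemma~\ref{lem:factor}(1) for $\delta_!\dashv\delta^*$ to both gives equivalences over $D$
\begin{equation}\label{eq:trivial}
D\times Y\simeq\delta_!\delta^*Y\simeq D\times\pi_1^*\delta^*Y.
\end{equation}
For $Y=D$ this reads $D\times D\simeq D\times\pi_1^*\Lambda_u$. By Lemma~\ref{lem:loc-const}, applied to $F=\pi_1^*$, the object $D$ lies in the image of $\rho_{\pi_1}$.

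Now let $Y$ be arbitrary. By~\eqref{eq:trivial}, $D\times Y$ also lies in the image of $\rho_{\pi_1}$. So $D\times\eta'_Y$ is an equivalence by Lemma~\ref{lem:factor}(3), and hence so is its reindexing $\Lambda_u\times\delta^*\eta'_Y$. The unit of $\delta_!\dashv\delta^*$ is a global element $1\to\Lambda_u$. Pulling back along it shows that $\delta^*\eta'_Y$ is an equivalence.

Finally, the BCC for the kernel pair of $u$ gives a natural equivalence
\[
\pi_1^*(\pi_1)_!\pi_2^*\simeq\pi_1^*u^*u_!\simeq\pi_2^*u^*u_!.
\]
By the definition of the mate, it carries the unit of $(\pi_1)_!\dashv\pi_1^*$ at $\pi_2^*X$ to the image under $\pi_2^*$ of the unit of $u_!\dashv u^*$ at $X$. Thus it identifies the corresponding squares~\eqref{eq:unit}. Since $\pi_2^*$ is lex, we get $\eta'_{\pi_2^*X}\simeq\pi_2^*\eta_X$ for all $X\in P\,a$. Therefore
\[
\eta_X\simeq\delta^*\pi_2^*\eta_X\simeq\delta^*\eta'_{\pi_2^*X}
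\]
is an equivalence.
\end{proof}

\subsection{Jibladze's Theorem}

\begin{theorem}[Jibladze's Theorem for $\inftyone$-toposes]\label{thm:jibladze}
Let $B$ be lex and let $P$ be a fibered $\inftyone$-topos over $B$ with internal sums. Then $\omega':B\to P\,z$ is lex, $P\simeq\gl(\omega')$, and the internal sums are stable and disjoint. The assignments $P\mapsto\omega'$ and $F\mapsto\gl(F)$ are mutually inverse between such fibrations and lex functors from $B$ to $\inftyone$-toposes.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:extensive} applies to every arrow of $B$. By Lemma~\ref{lem:gluing}, $P\simeq\gl(\omega')$ and $\omega'$ preserves pullbacks. Also $\omega'(z)=1$, so $\omega'$ is lex. The gluing of a lex functor has stable and disjoint internal sums~\cite[Section~5.2]{Weinberger}.

Conversely, let $F:B\to\E$ be a lex functor into an $\inftyone$-topos. The fibers of $\gl(F)$ are slices of $\E$ and reindexing is by pullback, so $\gl(F)$ is a fibered $\inftyone$-topos. It has internal sums by Lemma~\ref{lem:gluing}. Under $\E/Fz\simeq\E$, its functor $\omega'$ is $F$.
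\end{proof}

The correspondence restricts to any class of $\inftyone$-toposes that is closed under slicing. In particular it holds for Grothendieck $\inftyone$-toposes and for the elementary ones of~\cite{Shulman,Rasekh}.

\begin{corollary}[Universes are preserved]
In a fibered $\inftyone$-topos with internal sums, every reindexing functor preserves universes and has a right adjoint.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:jibladze} it is a pullback functor between slices of $P\,z$.
\end{proof}

Over a truncated base, fewer univalent maps are needed.

\begin{theorem}[Jibladze's Theorem in finite dimensions]\label{thm:truncated}
Let $1\le n<\infty$ and let $B$ be a lex $(n,1)$-category. Let $P$ be a fibration over $B$ with internal sums, locally cartesian closed fibers with subobject classifiers, and logical reindexing. Suppose that in each fiber every $(n-2)$-truncated map is a pullback of a univalent map. Then $\omega'$ is lex and $P\simeq\gl(\omega')$.
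\end{theorem}

\begin{proof}
We show by induction on $-2\le k\le n-1$ that, for each $k$-truncated $u:a\to b$, the functor $\sigma_u$ is an equivalence and $A:=u_!1$ is $k$-truncated. All arrows of $B$ are $(n-1)$-truncated, so Lemma~\ref{lem:gluing} then finishes the proof.

For $k=-2$ the arrow $u$ is invertible. Let $k\ge-1$. The diagonal $\delta$ is $(k-1)$-truncated, so $D=\delta_!1$ and $\Lambda_u=\delta^*D$ are $(k-1)$-truncated by induction. Hence $\sigma_u$ is an equivalence by Proposition~\ref{prop:extensive}.

This also applies to the $k$-truncated arrow $v:=u\pi_1:a\times_ba\to b$. So the map $\sigma_vD=(v_!D\to v_!1)$ is $(k-1)$-truncated. We have $v_!D\simeq A$. The BCC and Lemma~\ref{lem:factor}(1) give $v_!1\simeq u_!u^*A\simeq A\times A$, with projections induced by $\pi_1$ and $\pi_2$. As $\pi_1\delta=\pi_2\delta=\id$, our map is the diagonal of $A$. Thus $A$ is $k$-truncated.
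\end{proof}

For $n=1$ the subobject classifier is the required univalent map, and we recover Jibladze's original theorem.

\subsection{The role of the hypotheses}

\begin{example}[Univalence is needed]\label{ex:univalence}
Let $1\le n<\infty$, let $B$ be the $(n+1,1)$-category of $n$-truncated spaces, and let $P\,a\subseteq\Spc/a$ consist of the $(n-1)$-truncated maps. The fibers are Grothendieck $(n,1)$-toposes and reindexing is logical. Internal sums are given by composition followed by fiberwise truncation. For $a=K(\mathbb Z/2,n)$ we have $\omega'(a)=1$, but the path fibration is an object of $P\,a$ that is not constant. So $\sigma_{!_a}$ is not an equivalence. The bound on the base in Theorem~\ref{thm:truncated} is therefore sharp.
\end{example}

\begin{example}[The BCC is needed]\label{ex:bcc}
For a presentable stable category $\C$, the category $\Fam(\C)$ of pairs $(I\in\Spc,\,I\to\C)$ is a Grothendieck $\inftyone$-topos~\cite{Hoyois}. Monomorphisms in $\C$ are invertible, so its subobject classifier is $(\{0,1\},0)$. The functor $\Spc\to\Fam(\Sp)$, $I\mapsto(I,0)$, is fully faithful with the lex left adjoint $(I,X)\mapsto I$. Hence it preserves dependent products, and it is logical. Here $A=1$, but $\rho$ is not essentially surjective. We obtain a bicartesian fibered $\inftyone$-topos over $\Delta^1$ that is not a gluing. Its reindexing functor does not preserve universes, since every fiber of a map in its image lies in its image.
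\end{example}

\begin{example}[The subobject classifier must be preserved]
Let $B=\Fin^\op$, with Yoneda embedding $y:B\to\Fun(\Fin,\Spc)$, and put $X:=y(\{*\})$. Let $P\,n$ be the category of $X$-null maps with codomain $y(n)$. Nullification is a modality~\cite{RSS}. So reindexing preserves finite limits and dependent products, and composition followed by nullification provides internal sums.

An object over $y(n)$ is a functor $n/\Fin\to\Spc$. It is $X$-null if and only if it inverts the maps $I\to I\sqcup\{*\}$, that is, all injections. This holds if and only if it factors through the coreflection that sends $n\to I$ to its image. Hence $P\,n$ is the category of space-valued functors on the poset of quotients of $n$, a Grothendieck $\inftyone$-topos. But $P\,\{0,1\}=\Fun(\Delta^1,\Spc)$ is not a slice of $P\,\emptyset=\Spc$, so $P$ is not a gluing.
\end{example}

\section{Logical functors between Grothendieck toposes}\label{sec:groth}

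\subsection{Standard elements}
In this subsection and the next, $F:\E\to\E'$ is a logical functor between Grothendieck $1$-toposes. It preserves finite colimits, the natural numbers object, and the interpretation of higher-order logic~\cite[A2.2, A2.5, D4]{Elephant}. In either topos write $\Delta I:=\coprod_I1$, and put
\[
J:=F\Delta:\Set\to\E'.
\]
Each $i\in I$ gives a global element of $JI$, again denoted by $i$. These elements are pairwise disjoint, so they define a monomorphism
\[
c_I:\Delta I\to JI,
\]
the subobject of \emph{standard elements}. Our goal is to show that $c_I$ is invertible.

The functor $J$ preserves finite limits and finite coproducts. So it takes subsets to complemented subobjects, compatibly with Boolean operations and inverse images. This gives a \emph{transfer principle}: if a quantifier-free formula in functions and relations on sets holds for all values of its variables, then it holds for their images under $J$. We use the same symbol for a function or relation and for its image. For generalized elements with domain $U$, we write $\tv{\varphi}\subseteq U$ for the subobject on which $\varphi$ holds. Ordinals are identified with their sets of predecessors.

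The map $c_{\mathbb N}$ is invertible, as $F$ preserves the natural numbers object. Consequently
\begin{equation}\label{eq:countable}
I=\bigcup_{n\in\mathbb N}I_n\quad\Longrightarrow\quad JI=\bigcup_{n\in\mathbb N}JI_n,
\end{equation}
as one sees by pulling back along the image under $J$ of $i\mapsto\min\{n\mid i\in I_n\}$.

Fix small generating sets $\G$ of $\E$ and $\G'$ of $\E'$. Fix an infinite cardinal $\nu$ such that each object of $\G\cup\G'$ has at most $\nu$ subobjects, and such that there are at most $\nu$ maps in total between objects of $\G'$. An increasing chain of subobjects of a generator, indexed by a regular cardinal greater than $\nu$, is then eventually constant.

\begin{definition}[Good cardinal]
A cardinal is \emph{good} if it has the form $\mu^+$, where $\mu\ge\nu$ is the supremum of cardinals $\mu_n$, $n\in\mathbb N$, with $|\Hom(U,J\mu_n)|\le\mu$ for all $n$ and all $U\in\G'$.
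\end{definition}

Good cardinals are regular. There are arbitrarily large ones: start from any $\mu_0\ge\nu$, and choose $\mu_{n+1}>\mu_n$ above all $|\Hom(U,J\mu_n)|$.

\begin{lemma}[Standard elements are cofinal]\label{lem:cofinal}
If $\tau$ is an ordinal whose cofinality is good, then $J\tau=\bigcup_{\gamma<\tau}J\gamma$.
\end{lemma}

\begin{proof}
Let $\cf\tau=\lambda=\mu^+$, with $\mu_n$ as in the definition. There is a map $\tau\to\lambda$ under which bounded sets have bounded preimages. Pulling back along it reduces the claim to the case $\tau=\lambda$.

Let $x:U\to J\lambda$ with $U\in\G'$. The complemented subobjects $\tv{x<\gamma}$, for $\gamma<\lambda$, increase and are eventually constant. Let $U_1$ be the complement of their final value, and suppose that $U_1\neq0$. On $U_1$ we have $\gamma<x$ for every $\gamma<\lambda$.

Choose $e:\lambda\times\lambda\to\mu$ such that $e(\xi,\gamma)\ne e(\xi,\gamma')$ whenever $\gamma<\gamma'<\xi$. By transfer, any two of the maps
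\[
y_\gamma:=e(x,\gamma):U_1\to J\mu\qquad(\gamma<\lambda)
\]
have initial equalizer. By~\eqref{eq:countable}, for each $\gamma$ there are $n\in\mathbb N$ and a map $V\to U_1$, with $V\in\G'$ not initial, such that the restriction of $y_\gamma$ to $V$ factors through $J\mu_n$. There are at most $\nu$ choices of $n$ and $V\to U_1$, so one of them serves for $\lambda$ many $\gamma$. We obtain $\lambda$ distinct maps $V\to J\mu_n$, contradicting $|\Hom(V,J\mu_n)|\le\mu$.
\end{proof}

\subsection{Automatic continuity}
Fix good cardinals $\theta<\lambda$ and put $S:=\{\beta<\lambda\mid\cf\beta=\theta\}$. For a subset $C$ of an ordered object we abbreviate
\[
\mathrm{Unb}(C):\iff\forall\xi\,\exists\gamma\in C\,(\xi<\gamma),\qquad
\mathrm{Lim}(C,\beta):\iff\forall\xi<\beta\,\exists\gamma\in C\,(\xi<\gamma<\beta).
\]

\begin{lemma}[Limits of standard elements are standard]\label{lem:limits}
The subobject $T:=\{\beta\in JS\mid\mathrm{Lim}(\Delta\lambda,\beta)\}$ of $JS$ is contained in $\Delta S$.
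\end{lemma}

\begin{proof}
Let $\beta:U\to T$ with $U\in\G'$. We claim that for every limit ordinal $\tau<\lambda$,
\begin{equation}\label{eq:continuity}
\tv{\beta<\tau}=\bigcup_{\gamma<\tau}\tv{\beta\le\gamma}.
\end{equation}
The inclusion from right to left is clear. If $\cf\tau=\theta$, the other inclusion follows from Lemma~\ref{lem:cofinal}. So assume $\cf\tau\ne\theta$.

Choose $h:S\times\theta\to\lambda$ such that $h(\alpha,-)$ is strictly increasing with supremum $\alpha$, for each $\alpha\in S$. Given $\gamma<\tau$, choose $g:S\to\theta$ such that $\gamma<\alpha$ implies $\gamma<h(\alpha,g(\alpha))$. By Lemma~\ref{lem:cofinal} for $\theta$, the subobjects $\tv{g(\beta)<i}$, $i<\theta$, cover $U$. Transfer now gives
\[
\tv{\gamma<\beta}=\bigcup_{i<\theta}\tv{\gamma<h(\beta,i)}.
\]
This increasing chain is eventually constant. So there is $i(\gamma)<\theta$ with
\begin{equation}\label{eq:ladder}
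\tv{\gamma<\beta}=\tv{\gamma<h(\beta,i)}\quad\text{for all } i\ge i(\gamma).
\end{equation}
There is a single $i<\theta$ for which $K:=\{\gamma<\tau\mid i(\gamma)\le i\}$ is cofinal in $\tau$. Indeed, if $\cf\tau<\theta$, then $i(-)$ is bounded on a cofinal subset of size $\cf\tau$. If $\cf\tau>\theta$, then $i(-)$ takes some value cofinally often.

Put $\xi:=h(\beta,i)$, so that $\xi<\beta$ on $U$. Since $\beta$ lands in $T$, the subobjects $\tv{\xi<\gamma<\beta}$, $\gamma<\lambda$, cover $U$. Those with $\gamma\ge\tau$ are disjoint from $\tv{\beta<\tau}$. For $\gamma<\tau$, choose $\gamma'\in K$ with $\gamma'\ge\gamma$. Taking complements in~\eqref{eq:ladder} gives
\[
\tv{\xi<\gamma<\beta}\subseteq\tv{\xi\le\gamma'}=\tv{\beta\le\gamma'}.
\]
This proves~\eqref{eq:continuity}.

By induction on $\tau<\lambda$ we obtain $\tv{\beta<\tau}=\bigcup_{\gamma<\tau}\tv{\beta=\gamma}$, using transfer at zero and at successors, and~\eqref{eq:continuity} at limits. By Lemma~\ref{lem:cofinal} for $\lambda$, the subobjects $\tv{\beta<\tau}$ cover $U$. Hence so do the $\tv{\beta=\gamma}$, and these are initial unless $\gamma\in S$. Thus $\beta$ factors through $\Delta S$.
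\end{proof}

\begin{lemma}[Stationary sets remain stationary]\label{lem:stationary}
Let $\chi:S\to I$ be a function all of whose fibers are stationary in $\lambda$. Then $\E$ satisfies
\[
\forall C\subseteq\Delta\lambda\;\Big(\mathrm{Unb}(C)\to\forall\alpha\in\Delta I\;\exists\beta\in\Delta S\;\big(\chi(\beta)=\alpha\wedge\mathrm{Lim}(C,\beta)\big)\Big).
\]
\end{lemma}

\begin{proof}
Quantifiers over constant objects are interpreted by meets and joins. A generalized element $C$ of $\Omega^{\Delta\lambda}$ with domain $U\in\G$ is a family of subobjects $C_\gamma\subseteq U$, $\gamma<\lambda$. Suppose $\mathrm{Unb}(C)$ holds on $U$, that is, $\bigcup_{\gamma>\xi}C_\gamma=U$ for every $\xi<\lambda$. The partial unions are eventually constant, so there is $f(\xi)<\lambda$ with $\bigcup_{\xi<\gamma<f(\xi)}C_\gamma=U$. The ordinals closed under $f$ form a closed unbounded subset of $\lambda$. For each $\alpha\in I$, this set contains some $\beta\in\chi^{-1}(\alpha)$, and then $\mathrm{Lim}(C,\beta)$ holds on $U$.
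\end{proof}

\begin{theorem}[Automatic continuity]\label{thm:continuity}
A logical functor between Grothendieck $1$-toposes preserves small limits and colimits, and has both adjoints.
\end{theorem}

\begin{proof}
Let $I$ be a nonempty set, and choose the good cardinals $\theta<\lambda$ with $|I|<\lambda$. The set $S$ is stationary in the successor cardinal $\lambda$. By Ulam's theorem it splits into $\lambda$ disjoint stationary sets. So there is a map $\chi:S\to I$ with stationary fibers.

Since $F$ is logical, the sentence of Lemma~\ref{lem:stationary} holds in $\E'$ with $J$ in place of $\Delta$. Apply it to the subobject $C=\Delta\lambda\subseteq J\lambda$, which satisfies $\mathrm{Unb}(C)$ by Lemma~\ref{lem:cofinal}. The conclusion is that $J\chi$ restricts to an epimorphism $T\to JI$. By Lemma~\ref{lem:limits} this epimorphism factors through $c_I$. Hence $c_I$ is invertible.

Now let $(X_i)_{i\in I}$ be a family in $\E$ and put $X:=\coprod_iX_i$, an object over $\Delta I$. The map $FX\to JI\simeq\Delta I$ has the fiber $FX_i$ over $i$. Since coproducts are universal, $FX\simeq\coprod_iFX_i$. Moreover, $\prod_iX_i$ is the dependent product of $X\to\Delta I$ along $\Delta I\to1$, so $F$ preserves it too. Together with finite limits and colimits, this gives all small limits and colimits. The adjoints exist by the adjoint functor theorem.
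\end{proof}

A geometric morphism with logical inverse image is called \emph{atomic}~\cite{BD}, so this proves Theorem~B(1).

\subsection{The higher case}

\begin{theorem}[Logical functors between Grothendieck $\inftyone$-toposes]\label{thm:higher}
Let $F:\X\to\Y$ be a logical functor between Grothendieck $\inftyone$-toposes.
\begin{enumerate}
\item $F$ preserves small limits, small coproducts, and effective epimorphisms.
\item If $F$ preserves pushouts, or if $\Y$ is hypercomplete, then $F$ preserves small colimits and has both adjoints.
\item If $F$ preserves universes, then it is equivalent to $A^*:\X\to\X/A$ for some $A\in\X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The $0$-truncated objects of $\X$ form a Grothendieck $1$-topos. It contains $\Omega$ and is closed in $\X$ under limits, coproducts, and dependent products. The same holds for $\Y$, and $F$ restricts to a logical functor between these $1$-toposes. By Theorem~\ref{thm:continuity}, $F$ preserves the coproducts $\Delta I$. The last paragraph of that proof shows that $F$ preserves all small coproducts and products, hence all small limits. A map $X\to Y$ is an effective epimorphism if and only if $\Omega^Y\to\Omega^X$ is a monomorphism, by~\cite[Proposition~6.2.3.10]{HTT} and stability under pullback. This condition is preserved by $F$.

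(2) If $F$ preserves pushouts, then by (1) it preserves all small limits and colimits, and the adjoints exist by~\cite[Corollary~5.5.2.9]{HTT}.

Suppose that $\Y$ is hypercomplete, and fix a pushout square in $\X$. Choose a small full subcategory $\C\subseteq\X$ that contains the square, is closed under finite limits, and presents $\X$ as a lex localization of the presheaf category $\mathcal P(\C)$. The restriction of $F$ to $\C$ extends to a lex colimit-preserving functor $G:\mathcal P(\C)\to\Y$, see~\cite[Section~6.1.5]{HTT}. A sieve becomes invertible in $\X$ exactly when its members are jointly effective epimorphic in $\X$. By (1), $G$ inverts every such sieve. So $G$ factors through the topological localization $\X'$ of $\mathcal P(\C)$ defined by these sieves.

The remaining localization $\X'\to\X$ inverts only $\infty$-connective maps~\cite[Proposition~6.5.2.19]{HTT}. Their images in $\Y$ are $\infty$-connective, hence invertible. Thus $G$ descends to a colimit-preserving functor $\X\to\Y$ which agrees with $F$ on $\C$. So $F$ preserves the given pushout, and the first case applies.

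(3) Let $Z=\colim_iZ_i$ be a small colimit in $\X$, with comparison map $q:\colim_iFZ_i\to FZ$. For $W\in\X$, preservation of exponentials and of small limits gives
\[
\Map(FZ,FW)\simeq\Map(1,F(W^Z))\simeq\lim_i\Map(1,F(W^{Z_i}))\simeq\lim_i\Map(FZ_i,FW).
\]
So every object $FW$ is local with respect to $q$. By hypothesis, every $Y\in\Y$ is the pullback of a cospan
\begin{equation}\label{eq:cospan}
F1\longrightarrow FU\longleftarrow F\widetilde U.
\end{equation}
Local objects are closed under limits. Thus all objects of $\Y$ are $q$-local, and $q$ is an equivalence.

So $F$ preserves small limits and colimits, and has a left adjoint $L$. Put $A:=L1$ and let $\rho:\X/A\to\Y$ be as in Lemma~\ref{lem:factor}. This functor is fully faithful, and its image contains that of $F$ and is closed under pullbacks. By~\eqref{eq:cospan}, $\rho$ is an equivalence.
\end{proof}

As $A^*$ preserves universes, this completes the proof of Theorem~B. The additional hypothesis in (2) cannot be omitted.

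\begin{example}
Let $\Sp^\wedge_p\subseteq\Sp$ be the category of $p$-complete spectra. The inclusion $\Fam(\Sp_p^\wedge)\to\Fam(\Sp)$ has a lex left adjoint, fiberwise $p$-completion, and is logical as in Example~\ref{ex:bcc}. It does not preserve filtered colimits, because $p$-complete spectra are not closed under them.
\end{example}

\section{Geometric fibrations}\label{sec:geometric}

A fibration with fiberwise terminal objects has \emph{small global sections} if $\zeta:B\to\widetilde P$ has a right adjoint~\cite{Streicher}. A \emph{geometric morphism} $\E\to B$ is a lex functor $B\to\E$ that has a right adjoint.

\begin{corollary}[Geometric morphisms as fibered toposes]\label{cor:geometric}
Let $B$ be lex. Gluing identifies geometric morphisms from $\inftyone$-toposes to $B$ with fibered $\inftyone$-toposes over $B$ that have internal sums and small global sections.
\end{corollary}

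\begin{proof}
By Theorem~\ref{thm:jibladze} it suffices to show that a lex functor $F:B\to\E$ has a right adjoint if and only if $\gl(F)$ has small global sections. In $\E\downarrow F$ we have
\[
\Map\big(\zeta a,(b,X\to Fb)\big)\simeq\Map(a,b)\times_{\Map(Fa,Fb)}\Map(Fa,X).
\]
If $F\dashv G$, this functor of $a$ is represented by $b\times_{GFb}GX$. Conversely, for $b=z$ it is $\Map(Fa,X)$, so its representability for all $X$ gives a right adjoint of $F$.
\end{proof}

For Grothendieck fibers there are two ways to obtain a gluing. The first makes no assumption about universes, and the second makes none about adjoints.

\begin{corollary}[Fibered Grothendieck toposes]
Let $P$ be a fibered $\inftyone$-topos over a lex category $B$, all of whose fibers are Grothendieck $\inftyone$-toposes.
\begin{enumerate}
\item If $P$ has internal sums and $B$ is a Grothendieck $\inftyone$-topos, then $P$ is the gluing of a geometric morphism if and only if $a\mapsto P\,a$ takes small colimits to limits.
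\item The reindexing functors preserve universes if and only if $P\simeq\gl(F)$ for a functor $F:B\to P\,z$ that preserves the terminal object. In that case, $P$ has internal sums if and only if $F$ is lex.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Theorem~\ref{thm:jibladze}, $P\,a\simeq P\,z/\omega'(a)$ with $\omega'$ lex. Let $a=\colim_ia_i$. By descent in $P\,z$~\cite[Theorem~6.1.3.9]{HTT}, the functor $P\,a\to\lim_iP\,a_i$ is pullback along $\colim_i\omega'(a_i)\to\omega'(a)$. It is an equivalence if and only if this map is. So the condition says that $\omega'$ preserves small colimits, or equivalently that it has a right adjoint.

(2) Pullback functors between slices preserve universes. Conversely, suppose that all reindexing functors do. By Theorem~\ref{thm:higher}(3) and its proof, each $u^*$ has a left adjoint and each $\rho_u$ is an equivalence. Both remaining claims now follow from Lemma~\ref{lem:gluing}, with $F=\omega'$.
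\end{proof}

\end{document}
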